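\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\oo}{\otimes}
\newcommand{\bw}{\textstyle\bigwedge}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\pair}{\mathrm{pair}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{covariants*}{Theorem on Covariants}
\newtheorem*{minors*}{Theorem on Maximal Minors}
\newtheorem*{pfaffians*}{Theorem on sub--maximal Pfaffians}
\newtheorem*{orbit*}{Theorem on the Open Orbit}

\theoremstyle{definition}
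\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Local cohomology via the open orbit]{Local cohomology with support in maximal minors and sub--maximal Pfaffians via the open orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formulas of Raicu, Weyman and Witt for the $\GL$--equivariant structure of local cohomology with support in maximal minors and in sub--maximal Pfaffians. The complement of the support is affine over a Grassmannian, and its structure sheaf pushes forward to a direct sum of Schur functors of the tautological quotient bundle. One application of Bott's theorem then gives both formulas, with no Ext modules, duality or $\mathcal{D}$--modules. We also recover the classification of the Cohen--Macaulay modules of covariants for $\SL(G)$ acting on $G^{\oplus m}$.
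\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\K$ be a field of characteristic zero and let $n\geq 1$. This note concerns the local cohomology modules $H^j_I(S)$ of a polynomial ring $S=\Sym(W)$ in two situations:
\begin{itemize}
\item[(M)] $W=F\oo G$, where $\dim F=m>n=\dim G$, and $I$ is generated by the maximal minors of the generic $m\times n$ matrix. These span $\bw^nF\oo\bw^nG\subset\Sym^nW$.
\item[(P)] $W=\bw^2F$, where $\dim F=2n+1$, and $I$ is generated by the $2n\times 2n$ Pfaffians of the generic skew--symmetric matrix. These span $\bw^{2n}F\subset\Sym^nW$.
\end{itemize}
The modules $H^j_I(S)$ are representations of $\GL(F)\times\GL(G)$ in case (M), and of $\GL(F)$ in case (P). Raicu, Weyman and Witt \cite{RWW} decomposed them into irreducibles. The next three theorems are theirs, and our purpose is to give a simpler proof of them.

A reason to want these decompositions comes from invariant theory. Rings of invariants of reductive groups are Cohen--Macaulay \cite{HR}, but modules of covariants often are not. The failure is measured by local cohomology with support in the nullcone (see \cite{VdB89,VdB99}), which for $\SL(G)$ acting on $m$ copies of $G$ is cut out by the maximal minors.

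\begin{covariants*}[Theorem~\ref{thm:covariants}]
In case \textup{(M)}, let $\mu=(\mu_1\geq\cdots\geq\mu_n=0)$. The $S^{\SL(G)}$--module $(S\oo S_\mu G)^{\SL(G)}$ is Cohen--Macaulay exactly when $\mu_s-\mu_{s+1}<m-n$ for $1\leq s\leq n-1$.
\end{covariants*}

Before \cite{RWW}, Witt \cite{Witt} had found in case (M) the indices $j$ with $H^j_I(S)\neq 0$, and had identified the last non-zero module. To state the full answer, write $\Z^k_{\dom}$ for the set of dominant weights $\la=(\la_1\geq\cdots\geq\la_k)$ in $\Z^k$, and put $|\la|=\sum_i\la_i$.

\begin{minors*}[Theorem~\ref{thm:minors}]
In case \textup{(M)}, for $\la\in\Z^n_{\dom}$ and $1\leq s\leq n$ put
\[\la(s)=(\la_1,\dots,\la_{n-s},\underbrace{-s,\dots,-s}_{m-n},\la_{n-s+1}+(m-n),\dots,\la_n+(m-n)).\]
Then for every $r\in\Z$
\[H^{s(m-n)+1}_I(S)_r=\bigoplus_{\substack{\la\in\Z^n_{\dom},\ |\la|=r\\ \la(s)\text{ dominant}}}S_{\la(s)}F\oo S_\la G,\]
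and $H^j_I(S)=0$ for all other values of $j$.
\end{minors*}

\begin{example}\label{ex:projective}
For $n=1$ the ideal $I$ is generated by the variables, and the theorem reduces to the familiar identity
\[H^m_I(S)=\bigoplus_{d\leq -m}H^{m-1}(\mathbb{P}^{m-1},\cO(d)).\]
One proves this identity by mapping $\mathbb{A}^m\setminus\{0\}$ to $\mathbb{P}^{m-1}$. Our proof of the general case follows the same plan.
\end{example}

Let $\Z^{2n}_{\pair}$ be the set of $\la\in\Z^{2n}_{\dom}$ with $\la_{2i-1}=\la_{2i}$ for $i=1,\dots,n$.

\begin{pfaffians*}[Theorem~\ref{thm:pfaffians}]
In case \textup{(P)}, for $\la\in\Z^{2n}_{\pair}$ and $1\leq s\leq n$ put
\[\la(s)=(\la_1,\dots,\la_{2n-2s},-2s,\la_{2n-2s+1}+1,\dots,\la_{2n}+1).\]
Then for every $r\in\Z$
\[H^{2s+1}_I(S)_r=\bigoplus_{\substack{\la\in\Z^{2n}_{\pair},\ |\la|=2r\\ \la(s)\text{ dominant}}}S_{\la(s)}F,\]
and $H^j_I(S)=0$ for all other values of $j$.
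\end{pfaffians*}

The proof in \cite{RWW} computes $H^j_I(S)$ as the limit of the modules $\Ext^j_S(S/I^d,S)$. It has four steps: realize $I^d$ as the sections of a sheaf on a Grassmannian; prove a duality theorem that turns Ext into sheaf cohomology; evaluate this cohomology by Bott's theorem; and show that the transition maps are injective. The extensions to minors and Pfaffians of all sizes \cite{RW14,RW16} build on the same duality theorem. A different route, through the Grothendieck--Cousin complex and parabolic Verma modules, gives the $\mathcal{D}$--module composition factors \cite{Per}.

Of the four steps we keep only the third, and we need it for fewer bundles. We work on the complement $U$ of the zero locus of $I$, which is the open orbit of matrices of maximal rank. Such a matrix amounts to a quotient of $F$ together with an invertible square matrix. So $U$ is affine over a Grassmannian, and its fibers are described by the Cauchy formulas with the determinant or Pfaffian inverted. This gives the following.

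\begin{orbit*}[Theorem~\ref{thm:orbit}]
Let $\Gr$ be the Grassmannian of quotients of $F$ of dimension $n$ in case \textup{(M)}, and of dimension $2n$ in case \textup{(P)}. Let $\Q$ be its tautological quotient bundle. For $j\geq 1$, the module $H^{j+1}_I(S)$ is equivariantly isomorphic to
\[\bigoplus_{\la\in\Z^n_{\dom}}H^j(\Gr,S_\la\Q)\oo S_\la G\quad\text{in case \textup{(M)}},\qquad
\bigoplus_{\la\in\Z^{2n}_{\pair}}H^j(\Gr,S_\la\Q)\quad\text{in case \textup{(P)}}.\]
\end{orbit*}

Apart from basic facts on sheaf cohomology and matrices, the two decompositions therefore rest only on the Cauchy formulas and Bott's theorem. Both are also quoted in \cite{RWW}, and no result of that paper is used here. On the other hand, we do not obtain the individual modules $\Ext^j_S(S/I^d,S)$, which \cite{RWW} computes along the way, and our argument does not apply to smaller minors.

The ingredients have a history. The vector bundles over $\Gr$ in which we embed $U$ are the ones used in \cite{RWW}. Inverting the determinant or Pfaffian on such bundles is a device of Raicu \cite{Rai}, who used it to compute Euler characteristics of $\mathcal{D}$--module direct images. L\H{o}rincz and Perlman \cite[Section~2]{LP} express local cohomology along an orbit as a direct image of this kind. The cohomology of the structure sheaf of the basic affine space is computed from Bott's theorem in the same way as that of $U$; see \cite{LS}. For the link between modules of covariants and homogeneous bundles on Grassmannians see \cite[Section~16]{RSV}, and for the related classification of arithmetically Cohen--Macaulay homogeneous bundles see \cite{CM}. We do not know a reference that derives the theorems of \cite{RWW} in the way we do here.

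Section~\ref{sec:prelim} states the Cauchy formulas and Bott's theorem and puts them in the form we need. Section~\ref{sec:orbit} proves the Theorem on the Open Orbit. Maximal minors and covariants are treated in Section~\ref{sec:minors}, and Pfaffians in Section~\ref{sec:pfaffians}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representation Theory {\cite[Ch.~2]{Wey}}}\label{subsec:rep}

For a $k$--dimensional vector space $E$ and $\la\in\Z^k_{\dom}$, we denote by $S_\la E$ the irreducible representation of $\GL(E)$ with highest weight $\la$. Tensoring with $\det E=\bw^kE$ adds $1$ to every entry of $\la$, and the dual of $S_\la E$ has highest weight $(-\la_k,\dots,-\la_1)$. The Cauchy formulas \cite[Cor.~2.3.3, Prop.~2.3.8]{Wey} state that
\begin{equation}\label{eq:cauchy}
\Sym(E\oo G)=\bigoplus_{\substack{\la\in\Z^n_{\dom}\\ \la_n\geq 0}}S_\la E\oo S_\la G,\qquad
\Sym\bigl(\bw^2E\bigr)=\bigoplus_{\substack{\la\in\Z^{2n}_{\pair}\\ \la_{2n}\geq 0}}S_\la E.
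\end{equation}
We use the first for $\dim E\geq n=\dim G$ and the second for $\dim E\in\{2n,2n+1\}$, padding $\la$ with zeros when necessary.

Now suppose that $\dim E=n$ in the first formula and $\dim E=2n$ in the second, so that the matrices are square and of even size in the skew--symmetric case. Let $f$ be the determinant, respectively the Pfaffian. It spans the summand indexed by $(1,\dots,1)$, so multiplication by $f^{-d}$ subtracts $d$ from every entry of every $\la$. The localization of either ring $A$ in (\ref{eq:cauchy}) at $f$ is the increasing union of the subspaces $f^{-d}A$. Hence
\begin{equation}\label{eq:localized}
\Sym(E\oo G)[f^{-1}]=\bigoplus_{\la\in\Z^n_{\dom}}S_\la E\oo S_\la G,\qquad
\Sym\bigl(\bw^2E\bigr)[f^{-1}]=\bigoplus_{\la\in\Z^{2n}_{\pair}}S_\la E.
\end{equation}
These isomorphisms commute with $\GL(E)$. They therefore glue, and remain valid when $E$ is a vector bundle of the same rank and $f$ is inverted in each local trivialization.

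\subsection{Bott's Theorem for Grassmannians {\cite[Ch.~4]{Wey}}}\label{subsec:bott}

Let $\dim F=N=k+c$ with $k,c\geq 1$. Let $\Gr=\Gr(k,F)$ be the Grassmannian of $k$--dimensional quotients of $F$, with tautological quotient bundle $\Q$. We need the following case of Bott's theorem \cite{Bott}, as stated in \cite[Cor.~4.1.9]{Wey}; a two-page proof is given in \cite{Dem}.

\begin{theorem}[Bott]\label{thm:bott}
For $\la\in\Z^k_{\dom}$, put $\delta=(N-1,\dots,1,0)$ and $a=(\la_1,\dots,\la_k,0,\dots,0)+\delta$. If two entries of $a$ coincide, then $S_\la\Q$ has no cohomology. Otherwise, let $a^+$ be the decreasing rearrangement of $a$, and let $\ell$ be the number of pairs $x<y$ with $a_x<a_y$. Then $H^\ell(\Gr,S_\la\Q)=S_{a^+-\delta}F$, and the other cohomology groups vanish.
\end{theorem}

For $0\leq t\leq k$ define
\[\la[t]=(\la_1,\dots,\la_{k-t},\underbrace{-t,\dots,-t}_{c},\la_{k-t+1}+c,\dots,\la_k+c)\in\Z^N.\]
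Then $|\la[t]|=|\la|$, and $\la[t]$ is dominant if and only if
\begin{equation}\label{eq:dominant}
\la_{k-t}\geq -t\geq\la_{k-t+1}+c,
\end{equation}
with the conventions $\la_0=+\infty$ and $\la_{k+1}=-\infty$. The next lemma is a standard reformulation of Theorem~\ref{thm:bott} (compare \cite[Section~2]{LP}).

\begin{lemma}\label{lem:bott}
If $j=tc$ for some $0\leq t\leq k$ and $\la[t]$ is dominant, then $H^j(\Gr,S_\la\Q)=S_{\la[t]}F$. In all other cases $H^j(\Gr,S_\la\Q)=0$.
\end{lemma}

\begin{proof}
We have $a=(a_1,\dots,a_k,c-1,\dots,1,0)$, where the integers $a_i=\la_i+k+c-i$, $1\leq i\leq k$, are strictly decreasing. So the entries of $a$ are distinct if and only if, for some $t$, the first $k-t$ of these integers are at least $c$ and the remaining $t$ are negative. This condition determines $t$, and it is the same as (\ref{eq:dominant}). When it holds, sorting $a$ moves the $t$ negative entries past the block $c-1,\dots,0$. Thus $\ell=tc$ and $a^+-\delta=\la[t]$.
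\end{proof}

\section{Local cohomology via the open orbit}\label{sec:orbit}

We treat the two cases together. Let $k=n$ in case (M) and $k=2n$ in case (P), and let $\Gr=\Gr(k,F)$.

\begin{theorem}\label{thm:orbit}
We have $H^0_I(S)=H^1_I(S)=0$. For $j\geq 1$ there are equivariant isomorphisms
\[
H^{j+1}_I(S)\cong
\begin{cases}
\bigoplus_{\la\in\Z^n_{\dom}}H^j(\Gr,S_\la\Q)\oo S_\la G&\text{in case \textup{(M)}},\\[4pt]
\bigoplus_{\la\in\Z^{2n}_{\pair}}H^j(\Gr,S_\la\Q)&\text{in case \textup{(P)}}.
\end{cases}
\]
\end{theorem}

\begin{proof}
A point $x$ of $\Spec S=W^*$ is a bilinear form on $F\times G$, respectively an alternating form on $F$. We view it as a linear map $F\to G^*$, respectively $F\to F^*$. The complement $U$ of the zero locus of $I$ is the set where this map has rank $k$. Since $W^*$ is affine, there are an exact sequence and isomorphisms
\[0\to H^0_I(S)\to S\to H^0(U,\cO_U)\to H^1_I(S)\to 0,\qquad H^{j+1}_I(S)\cong H^j(U,\cO_U)\quad(j\geq 1)\]
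\cite[Exercises~III.2.3, III.3.3]{Har}. The zero locus of $I$ has codimension $m-n+1\geq 2$, respectively $3$. So $S\to H^0(U,\cO_U)$ is bijective, and $H^0_I(S)=H^1_I(S)=0$.

As the rank is constant on the variety $U$, the kernels form a subbundle of $F\oo\cO_U$. This defines a morphism
\[\pi:U\to\Gr,\qquad x\mapsto F/\ker x.\]
Put $\eta=\Q\oo G$, respectively $\eta=\bw^2\Q$. The vector bundle $\Spec_{\Gr}\Sym(\eta)$ parametrizes a quotient $Q$ of $F$ together with a bilinear form on $Q\times G$, respectively an alternating form on $Q$. Let $Y$ be the open subset where the form is non-degenerate. Each $x\in U$ descends to a non-degenerate form on $F/\ker x$, and this gives a morphism $U\to Y$ over $\Gr$. Pulling forms back along $F\to Q$ gives the inverse morphism, so $U\cong Y$.

In coordinates, over the chart of $\Gr$ where the first $k$ basis vectors of $F$ form a basis of $Q$, this isomorphism is the factorization
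\[x=\begin{pmatrix}1\\ y\end{pmatrix}g,\qquad\text{respectively}\qquad x=\begin{pmatrix}1\\ y\end{pmatrix}g\begin{pmatrix}1&y^{T}\end{pmatrix}.\]
Here $g$ is the invertible upper left $k\times k$ block of $x$, and the entries of $y$ are the coordinates on the chart.

Wherever $\Q$ is trivial, $Y$ is the non-vanishing locus of a single function $f$, the determinant or the Pfaffian of the form. Hence $\pi$ is affine and $\pi_*\cO_U=\Sym(\eta)[f^{-1}]$. By (\ref{eq:localized}) with $E=\Q$,
\[\pi_*\cO_U=\bigoplus_{\la\in\Z^n_{\dom}}S_\la\Q\oo S_\la G,\qquad\text{respectively}\qquad\pi_*\cO_U=\bigoplus_{\la\in\Z^{2n}_{\pair}}S_\la\Q.\]
Because $\pi$ is affine, $H^j(U,\cO_U)=H^j(\Gr,\pi_*\cO_U)$ \cite[Exercise~III.4.1]{Har}. Cohomology on $\Gr$ commutes with direct sums, so we obtain the stated isomorphisms. They are equivariant, since each identification above is natural in $F$ and $G$.
\end{proof}

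\section{Local cohomology with support in maximal minors}\label{sec:minors}

In this section we are in case (M), and $\la(s)$ is as in the Theorem on Maximal Minors.

\subsection{The local cohomology modules}

\begin{theorem}\label{thm:minors}
The module $H^j_I(S)$ is zero unless $j=s(m-n)+1$ with $1\leq s\leq n$. In that case $H^j_I(S)_r$ is the direct sum of the representations $S_{\la(s)}F\oo S_\la G$, taken over all $\la\in\Z^n_{\dom}$ with $|\la|=r$ and $\la(s)$ dominant.
\end{theorem}

\begin{proof}
Substitute Lemma~\ref{lem:bott}, with $k=n$ and $c=m-n$, into Theorem~\ref{thm:orbit}, and note that $\la[s]=\la(s)$. It remains to find the degree of each summand. A scalar $z\in\GL(F)$ acts on elements of degree $r$ by $z^r$, and on $S_{\la(s)}F$ by $z^{|\la(s)|}=z^{|\la|}$. So the summand indexed by $\la$ has degree $|\la|$.
\end{proof}

\begin{remark}\label{rem:top}
For $s=n$, the weight $\la(n)$ is dominant exactly when $\la=(-m-\nu_n,\dots,-m-\nu_1)$ for a partition $\nu$. The corresponding summand is $\det(W^*)\oo S_\nu F^*\oo S_\nu G^*$. By (\ref{eq:cauchy}), the last non-zero module is $\det(W^*)\oo\Sym(W^*)$ as a representation.
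\end{remark}

\subsection{Proof of the Theorem on Covariants}

We follow the deduction given in \cite{RWW}. Write $H=\SL(G)$.

\begin{theorem}\label{thm:covariants}
For $\mu=(\mu_1\geq\cdots\geq\mu_n=0)$, the $S^H$--module $M=(S\oo S_\mu G)^H$ is Cohen--Macaulay if and only if $\mu_s-\mu_{s+1}<m-n$ for $1\leq s\leq n-1$.
\end{theorem}

\begin{proof}
By the first fundamental theorem of invariant theory, the maximal minors generate the homogeneous maximal ideal $\m$ of $S^H$. We compute local cohomology with the \v{C}ech complex on these minors. Since taking $H$--invariants is exact, we get, as in \cite[Lemma~4.1]{VdB89},
\[H^j_\m(M)=\bigl(H^j_I(S)\oo S_\mu G\bigr)^H.\]
Now $(S_\la G\oo S_\mu G)^H\neq 0$ if and only if $\la=(b-\mu_n,\dots,b-\mu_1)$ for some $b\in\Z$. By Theorem~\ref{thm:minors} and (\ref{eq:dominant}), it follows that $H^j_\m(M)\neq 0$ if and only if $j=s(m-n)+1$, with $1\leq s\leq n$, and some integer $b$ satisfies
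\[\mu_{s+1}-s\leq b\leq\mu_s-s-(m-n).\]
For $s=n$ the first inequality is absent, so $b$ always exists. For $s<n$ it exists exactly when $\mu_s-\mu_{s+1}\geq m-n$. This proves the theorem, because the finitely generated graded module $M$ is Cohen--Macaulay if and only if just one of the modules $H^j_\m(M)$ is non-zero \cite[Sections~3.5 and~3.6]{BH}.
\end{proof}

\section{Local cohomology with support in sub--maximal Pfaffians}\label{sec:pfaffians}

We are now in case (P), and $\la(s)$ is as in the Theorem on sub--maximal Pfaffians.

\begin{theorem}\label{thm:pfaffians}
The module $H^j_I(S)$ is zero unless $j=2s+1$ with $1\leq s\leq n$. In that case $H^j_I(S)_r$ is the direct sum of the representations $S_{\la(s)}F$, taken over all $\la\in\Z^{2n}_{\pair}$ with $|\la|=2r$ and $\la(s)$ dominant.
\end{theorem}

\begin{proof}
Substitute Lemma~\ref{lem:bott}, with $k=2n$ and $c=1$, into Theorem~\ref{thm:orbit}. For $1\leq t\leq 2n$ we find that $H^{t+1}_I(S)$ is the sum of the $S_{\la[t]}F$ with $\la\in\Z^{2n}_{\pair}$ and $\la[t]$ dominant, and all other modules vanish. If $t$ is odd, then $\la_{2n-t}=\la_{2n-t+1}$, so (\ref{eq:dominant}) fails and the sum is empty. If $t=2s$, then $\la[t]=\la(s)$. Finally, a scalar $z\in\GL(F)$ acts on elements of degree $r$ by $z^{2r}$, so the summand indexed by $\la$ has degree $|\la|/2$.
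\end{proof}

\begin{remark}
For $s=n$ the summands are $\det(F^*)^{\oo 2n}\oo S_\nu F^*$, where $\nu\in\Z^{2n}_{\pair}$ and $\nu_{2n}\geq 0$. As in Remark~\ref{rem:top}, they add up to $\det(W^*)\oo\Sym(W^*)$.
\end{remark}

\end{document}
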